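\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}

\begin{document}
\title[Bergman space inequalities by centering and dilation]{Contractive inequalities for Bergman spaces by centering and dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the inclusion of the Bergman space $A^p_\alpha$ in $A^q_\beta$ is contractive when $1<\alpha<\beta$ and $p/\alpha=q/\beta$, and we determine the cases of equality. This contains the Carleman-type inequality of Bayart, Brevig, Haimi, Ortega-Cerd\`a and Perfekt. The proof compares a centered function $f$ with the functions $e^{\lambda w}f(w)$ and $f(rw)$. It needs no isoperimetric inequality, no differential equation and no existence theorem for extremals, and it applies equally well in the unit ball of $\mathbb C^n$.
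\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
An inequality between spaces of analytic functions in the unit disc is especially useful when its constant is $1$, because it can then be iterated over infinitely many variables and applied to Dirichlet series. The model example is Carleman's inequality \cite{Carleman},
\[\|f\|_{A^2(\DD)}\leq \|f\|_{H^1(\DD)},\]
which was extended to higher integer exponents by Burbea \cite{Burbea}. With such applications in view, Bayart, Brevig, Haimi, Ortega-Cerd\`a and Perfekt \cite[Thm.~1]{BBHOP} proved the Bergman space version
\begin{equation} \label{eq:bbhop}
	\|f\|_{A^{p(\alpha+1)/\alpha}_{\alpha+1}(\DD)}\leq \|f\|_{A^p_\alpha(\DD)}
\end{equation}
for $\alpha\geq\alpha_0=(1+\sqrt{17})/4$, and found the extremal functions for $\alpha>\alpha_0$. Their argument passes to a minimization problem in a Sobolev space on the hyperbolic plane. It rests on a uniqueness theorem for a semilinear elliptic equation \cite{MS}, which is the source of the number $\alpha_0$.

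It was asked in \cite{BBHOP}, and by Lieb and Solovej \cite{LS}, whether the step from $\alpha$ to $\alpha+1$ can be replaced by a step of any length. Kulikov \cite{Kulikov} showed that it can, and his proof is the simplest earlier proof of \eqref{eq:bbhop} that we know. Adapting a method of Nicola and Tilli \cite{NT}, he combines the coarea formula, Green's formula and the hyperbolic isoperimetric inequality to get a differential inequality for the distribution function of $|f(w)|^p(1-|w|^2)^\alpha$. He then solves a one-dimensional extremal problem. The later treatments in \cite{Frank,KNOT,WZ} also go through level sets and isoperimetry.

The purpose of this paper is to show that none of this geometry is needed for the norm inequality. We use a M\"obius transformation to put the center of mass of a nearly extremal function $f$ at the origin, and then apply the inequality, with its unknown best constant, to $e^{\lambda w}f(w)$ and to $f(rw)$. The two resulting estimates are compatible only if the constant is $1$. Apart from calculus, we rely on two textbook facts: Hardy's convexity theorem for integral means, and the fact that the closed disc does not retract onto its boundary.

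Section~\ref{sec:disc} contains the proof, for steps of any length and with the cases of equality. In Section~\ref{sec:ball} we check that the same proof works in the unit ball.

\subsection*{Notation} We abbreviate the norm of $A^p_\alpha$ to $\|\cdot\|_{p,\alpha}$, and we write $P_rf(w)=f(rw)$ for $0<r\leq1$. The constants implied by the symbol $O$ depend only on $p$, $\alpha$, $\beta$ and the dimension. In particular, they never depend on $f$.

\section{Inequalities of Carleman type in the disc} \label{sec:disc}
\subsection{Preliminaries} \label{sec:prelim}
Write $m$ for area measure on the unit disc $\DD$, scaled to have total mass $1$. For $\alpha>1$ and $0<p<\infty$, an analytic function $f$ belongs to $A^p_\alpha(\DD)$ if
\[\|f\|_{p,\alpha}^p=\int_\DD |f|^p\,dm_\alpha<\infty,\qquad dm_\alpha(w)=(\alpha-1)(1-|w|^2)^{\alpha-2}\,dm(w).\]
Each $m_\alpha$ is a probability measure, and directly from the definition,
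\begin{equation} \label{eq:moment}
	\alpha|w|^2\,dm_\alpha=\alpha\,dm_\alpha-(\alpha-1)\,dm_{\alpha+1}.
\end{equation}

Hardy's convexity theorem \cite[Thm.~1.5]{Duren} states that, for $f$ analytic in $\DD$ and $0<p<\infty$, the mean
\[M(s)=\frac{1}{2\pi}\int_0^{2\pi}|f(se^{it})|^p\,dt,\qquad 0<s<1,\]
is non-decreasing, and that $\log M(s)$ is a convex function of $\log s$. By the first statement, $\|P_rf\|_{p,\alpha}$ is non-decreasing in $r$, and
\begin{equation} \label{eq:submean}
	|f(0)|\leq\|P_rf\|_{p,\alpha}\leq\|f\|_{p,\alpha}.
\end{equation}
Only constants satisfy $|f(0)|=\|f\|_{p,\alpha}$. Indeed, in that case $M(s)=|f(0)|^p$ for every $s$, and if $f(0)\neq0$ we may apply Parseval's identity to $f^{p/2}$ on a small circle. By the second statement, $M(r^\theta s)\leq M(rs)^\theta M(s)^{1-\theta}$ for $0<\theta<1$. Integrating in $s$ and using H\"older's inequality, we get
\begin{equation} \label{eq:threecircles}
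	\|P_{r^\theta}f\|_{p,\alpha}\leq\|P_rf\|_{p,\alpha}^{\theta}\,\|f\|_{p,\alpha}^{1-\theta}.
\end{equation}

For $\xi\in\DD$, set
\[\varphi_\xi(w)=\frac{\xi-w}{1-\bar\xi w},\qquad U_\xi f(w)=f(\varphi_\xi(w))\,\frac{(1-|\xi|^2)^{\alpha/p}}{(1-\bar\xi w)^{2\alpha/p}}.\]
Both $\varphi_\xi$ and $U_\xi$ are involutions. Since $\varphi_\xi$ preserves the measure $(1-|w|^2)^{-2}\,dm(w)$ and
\[1-|\varphi_\xi(w)|^2=\frac{(1-|\xi|^2)(1-|w|^2)}{|1-\bar\xi w|^2},\]
a change of variables gives
\begin{equation} \label{eq:mobius}
	\int_\DD h\,|U_\xi f|^p\,dm_\alpha=\int_\DD (h\circ\varphi_\xi)\,|f|^p\,dm_\alpha
\end{equation}
for bounded measurable $h$. Thus $U_\xi$ is an isometry of $A^p_\alpha(\DD)$. As it depends only on the ratio $\alpha/p$, it is also an isometry of $A^q_\beta(\DD)$ when $\beta/q=\alpha/p$. Finally, \eqref{eq:submean} applied to $U_\xi f$ is the familiar estimate
\begin{equation} \label{eq:point}
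	|f(\xi)|^p(1-|\xi|^2)^\alpha\leq\|f\|_{p,\alpha}^p.
\end{equation}

\subsection{The contractive inclusion}
We will prove the following result, which in this generality is due to Kulikov \cite{Kulikov}.

\begin{thm} \label{thm:main}
	Let $1<\alpha<\beta<\infty$, $0<p<\infty$ and $q=p\beta/\alpha$. Then
	\[\|f\|_{A^q_\beta(\DD)}\leq\|f\|_{A^p_\alpha(\DD)}\]
	for all $f\in A^p_\alpha(\DD)$. Equality holds precisely for the functions
	\[f(w)=C(1-\bar\xi w)^{-2\alpha/p},\qquad C\in\mathbb C,\quad \xi\in\DD.\]
\end{thm}

The choice $\beta=\alpha+1$ gives all of \cite[Thm.~1]{BBHOP}, with the condition involving $\alpha_0$ relaxed to $\alpha>1$. The Hardy space endpoint, also found in \cite{Kulikov}, is a quick consequence.

\begin{cor} \label{cor:hardy}
	If $\beta>1$ and $f\in H^p(\DD)$, then $\|f\|_{p\beta,\beta}\leq\|f\|_{H^p}$. Equality holds precisely when $f(w)=C(1-\bar\xi w)^{-2/p}$ with $C\in\mathbb C$ and $\xi\in\DD$.
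\end{cor}
\begin{proof}
	For $r<1$ and $1<\alpha<\beta$ we have $\|P_rf\|_{p\beta,\beta}\leq\|P_rf\|_{p\alpha,\alpha}$. Since $P_rf$ is continuous on $\overline\DD$, the right-hand side tends to $\|P_rf\|_{H^p}$ as $\alpha\to1^+$. Now let $r\to1^-$. The equality statement follows from Theorem~\ref{thm:main} and the chain $\|f\|_{p\beta,\beta}\leq\|f\|_{p\alpha,\alpha}\leq\|f\|_{H^p}$, since for the listed functions all three norms equal $|C|(1-|\xi|^2)^{-1/p}$.
\end{proof}

Before turning to the proof of Theorem~\ref{thm:main}, let us indicate what is borrowed. The centering in Lemma~\ref{lem:center} goes back to Szeg\H{o} \cite{Szego} and Hersch \cite{Hersch}. The idea of finding a sharp constant by centering an optimizer and taking its second variation along the coordinate functions is taken from Frank and Lieb \cite{FL}. A scheme of the same kind has recently been applied to perimeters by Kalaj \cite{Kalaj}. In our problem the second variation alone does not suffice. The additional ingredient is the comparison \eqref{eq:second} below, which we obtain from dilations. Convexity of integral means was used in a related setting by Melentijevi\'c \cite{Melentijevic}, who takes Theorem~\ref{thm:main} as an input.

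We call $f\in A^p_\alpha(\DD)$ \emph{centered} if
\[\|f\|_{p,\alpha}=1\qquad\text{and}\qquad\int_\DD w\,|f(w)|^p\,dm_\alpha(w)=0.\]

\begin{lem} \label{lem:center}
	If $\|f\|_{p,\alpha}=1$, then $U_\xi f$ is centered for some $\xi\in\DD$.
\end{lem}
\begin{proof}
	By \eqref{eq:mobius}, we are looking for a zero of $G(\xi)=\int_\DD\varphi_\xi\,|f|^p\,dm_\alpha$. For fixed $w\in\DD$, the function $\xi\mapsto\varphi_\xi(w)$ is continuous and bounded by $1$ on $\overline\DD$, and it equals $\xi$ when $|\xi|=1$. By dominated convergence, $G$ is continuous on $\overline\DD$ and is the identity on the unit circle. If it had no zero, then $G/|G|$ would retract $\overline\DD$ onto the circle.
\end{proof}

The second lemma says that raising the weight by one amounts to averaging over dilations.

\begin{lem} \label{lem:dilate}
	For every $f\in A^p_\alpha(\DD)$,
	\[\|f\|_{p,\alpha+1}^p=\int_0^1\|P_{t^{1/(2\alpha)}}f\|_{p,\alpha}^p\,dt.\]
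\end{lem}
\begin{proof}
	Rescaling the variable of integration, we find that
	\[x^{\alpha-1}\|P_{\sqrt x}f\|_{p,\alpha}^p=(\alpha-1)\int_{|w|^2<x}|f(w)|^p\,(x-|w|^2)^{\alpha-2}\,dm(w).\]
	Multiply by $\alpha$ and integrate over $0<x<1$. The right-hand side becomes $\|f\|_{p,\alpha+1}^p$ by Tonelli's theorem, and on the left we substitute $t=x^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $K$ be the best constant in the inequality
	\begin{equation} \label{eq:K}
		\|g\|_{q,\beta}^q\leq K\|g\|_{p,\alpha}^q,\qquad g\in A^p_\alpha(\DD).
	\end{equation}
	If $\|g\|_{p,\alpha}=1$, then $|g|^q(1-|w|^2)^\beta\leq|g|^p(1-|w|^2)^\alpha$ by \eqref{eq:point}. Hence $1\leq K\leq(\beta-1)/(\alpha-1)$, the lower bound coming from $g=1$. Let $f$ be centered, and put
	\[\delta=K-\|f\|_{q,\beta}^q\geq0.\]
	By Lemma~\ref{lem:center} and the invariance of both norms under $U_\xi$, there are centered functions for which $\delta$ is arbitrarily small.

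	We first use \eqref{eq:K} with $g(w)=e^{\lambda w}f(w)$, where $|\lambda|=\varepsilon\in(0,1]$. Since $f$ is centered, Taylor's formula has no linear term, and we obtain
	\begin{align*}
		\int_\DD e^{q\mre(\lambda w)}|f|^q\,dm_\beta&\leq K\left(\int_\DD e^{p\mre(\lambda w)}|f|^p\,dm_\alpha\right)^{q/p}\\
		&=K+\frac{Kpq}{2}\int_\DD\big(\mre(\lambda w)\big)^2|f|^p\,dm_\alpha+O(\varepsilon^3).
	\end{align*}
	Average over the four values $\lambda=\pm\varepsilon,\pm i\varepsilon$. The average of $(\mre(\lambda w))^2$ is $\varepsilon^2|w|^2/2$, and that of $e^{q\mre(\lambda w)}$ is
	\[\frac{\cosh(q\varepsilon\mre w)+\cosh(q\varepsilon\mim w)}{2}\geq1+\frac{q^2\varepsilon^2|w|^2}{4}.\]
	Subtracting $K-\delta$ from both sides and multiplying by $4\beta/(q\varepsilon)^2$, we get
	\[\beta\int_\DD|w|^2|f|^q\,dm_\beta\leq K\alpha\int_\DD|w|^2|f|^p\,dm_\alpha+O(\varepsilon+\delta/\varepsilon^2),\]
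	because $p\beta/q=\alpha$. By \eqref{eq:moment}, and after absorbing a term $\beta\delta$ in the error, this reads
	\begin{equation} \label{eq:first}
		\beta K-(\beta-1)\|f\|_{q,\beta+1}^q\leq\alpha K-(\alpha-1)K\|f\|_{p,\alpha+1}^p+O(\varepsilon+\delta/\varepsilon^2).
	\end{equation}

	Next we use \eqref{eq:K} with a dilation of $f$, followed by \eqref{eq:threecircles} with $\theta=\alpha/\beta=p/q$. For $0<t<1$ this gives
	\[\|P_{t^{1/(2\beta)}}f\|_{q,\beta}^q\leq K\|P_{t^{1/(2\beta)}}f\|_{p,\alpha}^q\leq K\|P_{t^{1/(2\alpha)}}f\|_{p,\alpha}^p.\]
	Integrating in $t$ and applying Lemma~\ref{lem:dilate} on both sides, we find that
	\begin{equation} \label{eq:second}
		\|f\|_{q,\beta+1}^q\leq K\|f\|_{p,\alpha+1}^p.
	\end{equation}

	Inserting \eqref{eq:second} in \eqref{eq:first} yields $(\beta-\alpha)(K-\|f\|_{q,\beta+1}^q)\leq O(\varepsilon+\delta/\varepsilon^2)$. In view of Lemma~\ref{lem:dilate}, this means that
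	\begin{equation} \label{eq:key}
		K\leq\int_0^1\|P_{t^{1/(2\beta)}}f\|_{q,\beta}^q\,dt+O(\varepsilon+\delta/\varepsilon^2).
	\end{equation}
	The integrand is at most $K$ by \eqref{eq:submean}. It is also at most $(1-t^{1/\beta})^{-\beta}$, since $|f(w)|^q\leq(1-|w|^2)^{-\beta}$ by \eqref{eq:point}. Neither bound involves $f$, so we may let $\delta\to0$ and then $\varepsilon\to0$ to conclude that
	\[K\leq\int_0^1\min\big\{K,\,(1-t^{1/\beta})^{-\beta}\big\}\,dt.\]
	This forces $K\leq(1-t^{1/\beta})^{-\beta}$ for every $0<t<1$. Letting $t\to0$, we get $K=1$.

	Suppose now that $f$ is centered and attains equality, so that $\delta=0$. Letting $\varepsilon\to0$ in \eqref{eq:key}, we see that the integrand, which is non-decreasing and at most $1$, equals $1$ for all $0<t<1$. Letting $t\to0$ gives $|f(0)|=1=\|f\|_{p,\alpha}$, so $f$ is constant. By Lemma~\ref{lem:center} and the identity $U_\xi^2=I$, every extremal function is therefore a multiple of
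	\[U_\xi1=(1-|\xi|^2)^{\alpha/p}(1-\bar\xi w)^{-2\alpha/p}\]
	for some $\xi\in\DD$. Conversely, $U_\xi1$ has norm $1$ in both spaces.
\end{proof}

\begin{remark}
	The level set method proves more than Theorem~\ref{thm:main}: in \cite[Thm.~1.2]{Kulikov}, the power of $|f|^p(1-|w|^2)^\alpha$ may be replaced by any convex function of it. Our argument uses the homogeneity of \eqref{eq:K}, and we do not claim to recover that extension.
\end{remark}

\section{Inequalities in the unit ball} \label{sec:ball}
Let $v$ be normalized volume measure on the unit ball $\BB_n$ of $\mathbb C^n$. For $\alpha>n$, define $A^p_\alpha(\BB_n)$ by means of the probability measure
\[dv_\alpha(z)=c_\alpha(1-|z|^2)^{\alpha-n-1}\,dv(z),\qquad c_\alpha=\frac{\Gamma(\alpha)}{n!\,\Gamma(\alpha-n)}.\]
Here the level set method requires the isoperimetric inequality of complex hyperbolic space. A proof of that inequality is given in the recent preprint \cite{Kalaj}, where it is combined with conditional results of Li--Su and Singh to obtain contractive inclusions. The argument of Section~\ref{sec:disc} reaches the inclusions directly.

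\begin{thm} \label{thm:ball}
	Let $n<\alpha<\beta<\infty$, $0<p<\infty$ and $q=p\beta/\alpha$. Then
	\[\|f\|_{A^q_\beta(\BB_n)}\leq\|f\|_{A^p_\alpha(\BB_n)}\]
	for all $f\in A^p_\alpha(\BB_n)$. Equality holds precisely when $f(z)=C(1-\langle z,\xi\rangle)^{-2\alpha/p}$ with $C\in\mathbb C$ and $\xi\in\BB_n$.
\end{thm}
\begin{proof}
	We list the changes. To get \eqref{eq:submean}, its case of equality, and \eqref{eq:threecircles}, apply Hardy's theorem to the slices $w\mapsto f(wz)$ and integrate against $dv_\alpha(z)$. The automorphisms are now
	\[\varphi_\xi(z)=\frac{\xi-sz-(1+s)^{-1}\langle z,\xi\rangle\xi}{1-\langle z,\xi\rangle},\qquad s=\sqrt{1-|\xi|^2}.\]
	They are involutions which preserve $(1-|z|^2)^{-n-1}\,dv(z)$, and the identities of Section~\ref{sec:prelim} hold for them with $\langle z,\xi\rangle$ in place of $\bar\xi w$ (see \cite[Thms.~2.2.2 and~2.2.6]{Rudin}). Hence \eqref{eq:mobius} and \eqref{eq:point} remain valid, and $K\leq c_\beta/c_\alpha$. The displayed formula is continuous in $\xi\in\overline{\BB_n}$ and reduces to $\xi$ when $|\xi|=1$. Since the closed ball does not retract onto its boundary, Lemma~\ref{lem:center} carries over.

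	Since $c_{\alpha+1}=c_\alpha\,\alpha/(\alpha-n)$, Lemma~\ref{lem:dilate} holds as stated, by the same computation, while \eqref{eq:moment} becomes
	\[\alpha|z|^2\,dv_\alpha=\alpha\,dv_\alpha-(\alpha-n)\,dv_{\alpha+1}.\]
	Use \eqref{eq:K} with $g(z)=e^{\lambda z_j}f(z)$ and average over $j=1,\ldots,n$ as well as over $\lambda$. The result is \eqref{eq:first} with $\alpha-n$ and $\beta-n$ in place of $\alpha-1$ and $\beta-1$. Their difference is still $\beta-\alpha$, and \eqref{eq:second} is unchanged. We arrive at \eqref{eq:key} and finish as before.
\end{proof}

\end{document}
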